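\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\br}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

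\title{Polyharmonic Kernels on Manifolds with Boundary: Stability and Convergence of Meshless Finite Differences\thanks{\emph{Key words:} surface splines, RBF-FD, ghost nodes, boundary value problems, Sobolev spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The RBF-FD method replaces a boundary value problem by a square, sparse linear system whose rows come from differentiating local polyharmonic interpolants. We prove that this system is uniformly stable, and that its solution converges at the order of the truncation error, for stencils of a sufficiently large size that does not depend on the number of nodes. The result covers Dirichlet, Neumann and Robin problems for second order elliptic operators on smooth bounded domains in $\RR^d$ or in a Riemannian manifold. It holds for every twice continuously differentiable surface spline and gives arbitrarily high order. Boundary conditions are imposed with one layer of ghost nodes. The nodes are scattered: besides quasi-uniformity, we ask only that they be refined by a fixed factor in a boundary strip that is a fixed number of spacings wide. No oversampling, penalty term or sign condition on the weights is used.
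\end{abstract}

\section{Introduction}

Polyharmonic kernels have global support, but interpolation with them is almost local: the value of an interpolant at a point depends only weakly on distant data. For quasi-uniform centers on spheres and certain other closed manifolds this was proved by Hangelbroek, Narcowich and Ward \cite{HNW}, who built on a Euclidean argument of Matveev \cite{Mat}. A leading practical use of this locality is the radial basis function finite difference (RBF-FD) method \cite{FF,BFFB}. At each node one interpolates the unknown values on a stencil of neighbors, using a polyharmonic kernel and polynomials, and applies the differential operator to the interpolant. This gives a linear system of any desired order of consistency, with no mesh and no quadrature.

The method has been in use for two decades, yet the recent account \cite[Section 5]{Cat} records its uniform stability on scattered nodes as an open problem. The matrix is not symmetric, and its off-diagonal entries have both signs. Near a boundary the stencils are one-sided, so the decay estimates of \cite{HNW} do not apply. The objective of this paper is to prove stability and convergence of the method for elliptic boundary value problems.

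\paragraph{Goals} Consider a problem
\begin{equation}\label{bvp}
\cL u=f\ \text{ in }\Omega,\qquad \cB u=g\ \text{ on }\partial\Omega,
\end{equation}
and its RBF-FD discretization $\A U=F$ on $N$ nodes with spacing of order $h$. We address four questions.

{\bf Solvability}. Is the square matrix $\A$ invertible?

{\bf Stability}. Is $\A^{-1}$ bounded independently of $N$? Does it gain two derivatives, as the solution operator of (\ref{bvp}) does?

{\bf Convergence}. If polynomials of degree $p$ are used, is the error $O(h^{p-1})$?

{\bf Sparsity}. Can all this be had with a bounded number of entries in each row?

Earlier answers change either the method or the setting. Low order schemes can be analyzed by a maximum principle when their weights have the right signs \cite{DKL,Sei}. Overdetermined versions of RBF-FD, solved by least squares, are treated in \cite{TLH,Dav}. On the sphere, where there is no boundary, convergence is obtained in \cite{EHNRW} with stencils that grow with $N$. The global counterpart of RBF-FD is Kansa's collocation method. Its matrix can be singular \cite{HS}; it converges when it is overtested \cite{Sch,CLS}; and in some cases it is almost surely nonsingular for random nodes \cite{DSV}. For derivative boundary conditions, erratic growth of the inverse RBF-FD matrix on random nodes is reported in \cite{CJLY}.

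We answer all four questions affirmatively for the square system with ghost nodes. Theorem~\ref{main} and Corollary~\ref{conv} show that, for all sufficiently large stencils of fixed size,
\[
\|\A^{-1}\|_{\ell_2\to\ell_2}\le C\qquad\text{and}\qquad
\Big(h^d\sum_{\xi}|u(\xi)-U(\xi)|^2\Big)^{1/2}\le Ch^{p-1}\|u\|_{C^{p+1}(\overline\Omega)} .
\]
Stability holds in a discrete $H^2$ norm, so for $d\le3$ the error bound also holds in the maximum norm. To our knowledge, this is the first such theorem for a square RBF-FD system on scattered nodes in a domain with boundary.

\paragraph{Kernels and nodes} We use the surface splines of real order $m>d/2+1$. These include the odd powers $|x|^3,|x|^5,\dots$ in the plane, which are the usual choices in computation, although they do not invert a differential operator there.

Each boundary condition is balanced by one unknown at a ghost node outside $\Omega$, a device found in \cite{FFK,BFFB}. Quasi-uniformity of the full node set cannot by itself give solvability (Remark~\ref{swap}). We place the ghost nodes on the normals, as is customary, and make one further hypothesis: in a strip of width $O(h)$, the nodes in $\Omega$ are finer than the boundary points by a fixed factor. This resembles Babu\v{s}ka's mesh condition for Lagrange multipliers \cite{Bab}. Any quasi-uniform set can be made to satisfy it by adding $O(N^{1-1/d})$ nodes.

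The refinement factor and the stencil size that we need do not depend on the domain or the operator. We have not computed them, and we make no claim about unrefined nodes or about the smallest stencils used in practice.

\paragraph{Outline} Section~\ref{background} collects facts about Sobolev spaces and point sets, and Section~\ref{scheme} defines the method.

Section~\ref{halfspace} proves an a priori estimate for global splines on a half-space. As in the work of Arnold and Wendland \cite{AW}, we read collocation as an orthogonality relation in a stronger norm. The Wiener--Hopf factorization \cite{Esk} then shows that the ghost nodes act on the boundary data through a positive definite kernel, up to a small error.

Section~\ref{local} shows that local interpolants, including one-sided ones, differentiate global splines accurately. Since every row has its own stencil, this requires a Hilbert--Schmidt bound. We get it by iterating a cutoff identity, an idea related to the low rank approximations of Bebendorf and Hackbusch \cite{BH}.

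The main results are in Section~\ref{results}. There we freeze coefficients, as in the classical theory of difference schemes \cite{TW}, and remove a lower order term by compactness. The appendix proves the form of the zeros lemma that we use.

\section{Background}\label{background}

\paragraph{Sobolev spaces} We use the unitary Fourier transform and put $\br\omega=(1+|\omega|^2)^{1/2}$. For $0<\mu\le1$ let
\[
\|u\|_{\sigma,\mu}=\|(\mu^2+|\omega|^2)^{\sigma/2}\hat u\|_{L_2},\qquad
\|u\|_\sigma=\|u\|_{\sigma,1},\qquad
|u|_\sigma=\||\omega|^\sigma\hat u\|_{L_2}.
\]
The space with norm $\|\cdot\|_\sigma$ is $H^\sigma$. We often split $u=u_{\rm lo}+u_{\rm hi}$, where $\hat u_{\rm lo}$ is the restriction of $\hat u$ to $|\omega|\le1$. For $\sigma\ge0$, the norm $\|u_{\rm hi}\|_\sigma$ is at most $C|u|_\sigma$. So is every Sobolev norm of every derivative of $u_{\rm lo}$ of order at least $\sigma$.

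Points of $\RR^d$ are written $x=(x',t)$, frequencies are written $\omega=(\omega',\tau)$, and $\HH=\{t\le0\}$. The space $H^\sigma(t<T)$ consists of restrictions and has the quotient norm. We use the following standard facts \cite[Chapter 1]{LM}. For $0\le\sigma'\le\sigma$,
\begin{gather}
\|u\|_{H^{\sigma'}(t<T)}\le C\|u\|_{L_2(t<T)}^{1-\sigma'/\sigma}\|u\|_{H^\sigma(t<T)}^{\sigma'/\sigma},\label{interp}\\
\|u\|_{H^\sigma(t<T)}\le C\big(\|u\|_{L_2(t<T)}+|u|_\sigma\big),\label{fill}\\
\|u(\cdot,0)\|_{L_2}^2\le2\|u\|_{L_2(t<0)}\|u\|_{H^1(t<0)}.\label{trace}
\end{gather}
(For (\ref{fill}), apply the integer order inequality to $u_{\rm lo}$.) Also, multiplication by the indicator of a half-space is bounded on $H^{1/4}$.

\paragraph{Factorization} Put $\lambda=(\mu^2+|\omega'|^2)^{1/2}$, and let $\Lambda_\pm^\sigma$ be the multiplier with symbol $(\lambda\pm i\tau)^\sigma$. Then $\Lambda_-^\sigma$ is the adjoint of $\Lambda_+^\sigma$, and
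\[
\Lambda_-^\sigma\Lambda_+^\sigma=(\mu^2-\Delta)^\sigma,\qquad \|\Lambda_\pm^\sigma u\|_0=\|u\|_{\sigma,\mu}.
\]
A multiplier is \emph{causal} if its symbol extends analytically in $\zeta=i\tau$ to $\operatorname{Re}\zeta>0$, with polynomial growth. By the Paley--Wiener theorem, its output on $\{t<T\}$ depends only on its input there. For every real $\sigma$, $\Lambda_+^\sigma$ is causal and $\Lambda_-^\sigma$ preserves support in $\{t\le T\}$. Consequently (see \cite[\S4]{Esk}),
\begin{equation}\label{quot}
\|u\|_{H^\sigma(t<T)}=\|\Lambda_+^\sigma u\|_{L_2(t<T)}\qquad\text{when }\mu=1.
\end{equation}

\subsection{Notation and point sets}

Euclidean balls are denoted by $B(x,r)$, geodesic balls by $\bb(x,r)$, and the polynomials of degree at most $k$ by $\Pi_k$. A set $E$ is \emph{$r$-separated} if its points are at least $r$ apart. It is \emph{$r$-dense in $G$} if every point of $G$ is within distance $r$ of $E$. If $E$ is $r/(4k^2)$-dense in a closed ball $B$ of radius $r$, Markov's inequality gives
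\begin{equation}\label{norming}
\max_B|P|\le2\sup_{E\cap B}|P|,\qquad P\in\Pi_k.
\end{equation}
If $E$ is separated, $\chi\in C_c^\infty$ and $\sigma\ge0$, interpolation between integer orders gives
\begin{equation}\label{localize}
\sum_{x\in E}\|\chi(\cdot-x)u\|_\sigma^2\le C\|u\|_\sigma^2.
\end{equation}
Let $\cM(E)$ be the space of measures $\nu=\sum_{x\in E}\nu_x\delta_x$ with $\|\nu\|_{\ell_2}^2:=\sum|\nu_x|^2<\infty$.

\begin{lemma}\label{masses}
Let $E\subset\RR^n$ be $r$-separated and let $\sigma>n/2$. Then $\cM(E)$ is the annihilator in $H^{-\sigma}$ of $\{u\in H^\sigma:u|_E=0\}$, and $\|\nu\|_{-\sigma}$ is equivalent to $\|\nu\|_{\ell_2}$ on $\cM(E)$. Moreover, $\|\nu\|_{\ell_2}\le C\|\hat\nu\|_{L_2(B(0,r_0))}$ for some $r_0$. All constants depend only on $n,\sigma,r$.
\end{lemma}

\begin{proof}
Restriction $H^\sigma\to\ell_2(E)$ is bounded, by (\ref{localize}) and Sobolev embedding. Sums of disjoint bumps give a bounded right inverse. Passing to adjoints proves the first two claims. For the last, note that the frequencies $|\omega|>r_0$ contribute at most $r_0^{-1}\|\nu\|_{-\sigma}$ to $\|\nu\|_{-\sigma-1}$, and that both norms are equivalent to $\|\nu\|_{\ell_2}$.
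\end{proof}

The next lemma is a variant of the zeros lemmas of \cite{NWW,HNW}. It is proved in the appendix.

\begin{lemma}\label{zeros}
Let $i\in\{0,1,2\}$ and $\sigma>n/2+i$. Let $G\subset\RR^n$ be the whole space, a half-space, or a slab of width at least a certain constant $W(n,\sigma)$. Let $E$ be a discrete set that is $1$-dense in $G$. Then for $T\ge1$ and $u\in H^\sigma$,
\[
\Big(\int_G\|u\|_{C^i(B(x,T))}^2\,dx\Big)^{1/2}\le C_{n,\sigma,T}\Big(\min\big(\|u\|_{\ell_2(E)},\|u\|_{L_2(G)}\big)+|u|_\sigma\Big).
\]
\end{lemma}

We apply this to other densities by dilation. After $T$ is enlarged, the left side controls the $L_2$ norm of $u$ within any fixed distance of $G$. It also controls the $\ell_2$ norm of $z\mapsto\|u\|_{C^i(B(z,T))}$ on any separated set within that distance.

\section{Finite Differences by Kernels}\label{scheme}

In \ref{ss_problem} we fix the problem and the kernel, and in \ref{ss_scheme} we define the linear system. In \ref{ss_weights} we record the elementary properties of its entries.

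\subsection{The problem and the kernel}\label{ss_problem}

Let $\M$ be a smooth Riemannian manifold of dimension $d\ge2$. Let $\Omega\subset\M$ be a domain with compact closure, nonempty $C^\infty$ boundary and outer unit normal $\nn$.

\begin{assumption}\label{assume}
The operator is $\cL=-a\Delta+\cL_1$, where $\Delta$ is the Laplace--Beltrami operator, $a>0$, and $\cL_1$ has order at most one. The boundary operator is either $\cB u=u$, of order $j=0$, or $\cB u=\partial_\nn u+\beta u$, of order $j=1$. All coefficients are real and smooth. The only $u\in H^2(\Omega)$ with $\cL u=0$ and $\cB u=0$ is $u=0$.
\end{assumption}

For each $z\in\overline\Omega$ we fix a chart $\kappa_z$ on a ball of fixed radius about $z$. We require that $\kappa_z(z)=0$, that the differential of $\kappa_z$ at $z$ be an isometry onto $\RR^d$, and that the derivatives of $\kappa_z$ and $\kappa_z^{-1}$ of each order be bounded uniformly in $z$.

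Fix a real number $m>d/2+1$ and an integer $p\ge m-1$. Thus $m>2$ and $p\ge2$. The surface spline of order $m$ is the $C^2$ function
\[
\phi(x)=c_{m,d}\begin{cases}|x|^{2m-d}\log|x|,&2m-d\text{ an even integer},\\ |x|^{2m-d},&\text{otherwise}.\end{cases}
\]
It is normalized so that convolution with $\phi$ has symbol $|\omega|^{-2m}$ for $\omega\ne0$.

Data on a finite $\Pi_p$-unisolvent set $S$ have a unique interpolant $\phi*\alpha+P$, where $P\in\Pi_p$ and $\alpha\in\cM(S)$ annihilates $\Pi_p$. For such $\alpha$,
\begin{equation}\label{energy}
\br{\alpha,\phi*\alpha}=\int|\hat\alpha|^2|\omega|^{-2m}\,d\omega;
\end{equation}
see \cite[Chapter 8]{Wen}. Interpolation commutes with rigid motions and dilations. In the logarithmic case this is because $|x|^{2m-d}*\alpha\in\Pi_p$.

\subsection{The scheme}\label{ss_scheme}

\begin{definition}\label{nodes}
Let $\rho\ge1$ and $0<q\le\varepsilon\le1$. A \emph{$(\rho,\varepsilon,q)$-configuration with spacing $h$} is a pair of sets $\Xi\subset\overline\Omega$ and $Y\subset\partial\Omega$ such that:
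\begin{enumerate}
\item $Y$ is $h/\rho$-separated and $\rho h$-dense in $\partial\Omega$;
\item $\Xi$ is $qh$-separated and $\rho h$-dense in $\overline\Omega$;
\item $\Xi$ is $\varepsilon h$-dense in $\{x\in\overline\Omega:\operatorname{dist}(x,\partial\Omega)\le h/\varepsilon\}$.
\end{enumerate}
The \emph{ghost nodes} are $Y^*=\{\operatorname{Exp}_y(h\nn):y\in Y\}$. The unknowns are indexed by $X=\Xi\cup Y^*$, and the equations by the disjoint union $Z=\Xi\sqcup Y$. Sets $S_z$, $z\in Z$, are \emph{$(R,K)$-stencils} if
\[
X\cap\bb(z,Rh)\subset S_z\subset X\cap\bb(z,KRh).
\]
\end{definition}

Counting nodes in balls shows that, for large $n$ and small $h$, the sets of $n$ nearest nodes are $(R,K)$-stencils. Here $K=K(d,\rho,q)$ and $R$ is comparable to $n^{1/d}$.

For a function $U$ on $X$, let $I_zU$ be the interpolant of $U|_{S_z}$, formed in the chart $\kappa_z$. The \emph{RBF-FD matrix} is the square matrix defined by
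\begin{equation}\label{matrix}
(\A U)(z)=\begin{cases}\cL(I_zU)(z),&z\in\Xi,\\ h^{j-2}\,\cB(I_zU)(z),&z\in Y.\end{cases}
\end{equation}
The factor $h^{j-2}$ only gives all rows the same scale. The discrete problem is $\A U=F$, with $F=f$ on $\Xi$ and $F=h^{j-2}g$ on $Y$. We allow $Y\subset\Xi$, and in that case the Dirichlet rows read $U(y)=g(y)$. For a function $v$ we write $\A v$ for $\A(v|_X)$. On any index set, $\|U\|_h=h^{d/2}\|U\|_{\ell_2}$.

\begin{example}[Euclidean domains]
Take $\kappa_z(x)=x-z$ and $\cL u=-\operatorname{div}(a\nabla u)+\mathbf v\cdot\nabla u+cu$. Then (\ref{matrix}) is the standard polyharmonic RBF-FD method with ghost nodes. For $d=2,3$ our hypotheses admit $|x|^3$ with $p\ge2$, $|x|^5$ with $p\ge3$, and so on.
\end{example}

\begin{example}[Surfaces with boundary]
If $\M$ is embedded in a Euclidean space, let $\kappa_z$ be orthogonal projection onto the tangent space at $z$. This is the tangent plane method; see \cite{WJS}.
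\end{example}

\begin{example}[Anisotropic operators]
An operator on $\RR^d$ with principal part $-\sum a^{ik}\partial_i\partial_k$, where $\mathbf a=(a^{ik})$ is positive definite, has the required form for the metric $\mathbf a^{-1}$. One may take $\kappa_z(x)=\mathbf a(z)^{-1/2}(x-z)$, and $\nn$ is the conormal direction. Thus every smooth real elliptic operator of second order is covered, provided the kernel is adapted to it in this way.
\end{example}

\subsection{The weights}\label{ss_weights}

Let $R$ be large in terms of $p$ and $\rho$, and let $h$ be small. The rescaled stencil $h^{-1}\kappa_z(S_z)$ then has three properties. It lies in $\overline B(0,2KR)$, it is $\frac12\min(q,1/\rho)$-separated, and it is $2\rho$-dense in some ball of radius $R/8$ inside $\overline B(0,R)$.

Let $\mathcal S$ be the family of ordered point sets with these properties. It is compact, and by (\ref{norming}) its members are norming sets for $\Pi_p$, with a uniform constant. The interpolation matrix is therefore invertible on $\mathcal S$, and it depends continuously on the points. Since $\phi\in C^2$, we obtain the following.

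\begin{lemma}\label{weights}
The derivatives of order at most two, at the origin, of the Lagrange functions of a set $S\in\mathcal S$ are bounded and uniformly continuous functions of $S$.
\end{lemma}

Thus each row and column of $\A$ has a bounded number of nonzero entries, each of size $O(h^{-2})$. Put $\bb_z=\bb(z,4KRh)$. Subtracting the Taylor polynomial of degree $k-1$ in the chart $\kappa_z$ gives, for $2\le k\le p+1$,
\begin{equation}\label{consistent}
\begin{aligned}
|\A v(z)-\cL v(z)|&\le Ch^{k-2}\|v\|_{C^k(\bb_z)},&&z\in\Xi,\\
|\A v(z)-h^{j-2}\cB v(z)|&\le Ch^{k-2}\|v\|_{C^k(\bb_z)},&&z\in Y.
\end{aligned}
\end{equation}

\section{Splines on a half-space}\label{halfspace}

This section and the next concern the \emph{flat model}
\[
\overline\Omega=\HH,\qquad \cL=-\Delta,\qquad \cB=\partial_t^j,\qquad \kappa_z(x)=x-z,\qquad h=1.
\]
The sets $\Xi$ and $Y$ are now infinite, and the ghost nodes lie on $\{t=1\}$. We identify $Y$ with a subset of $\RR^{d-1}$. The parameter $\mu$ serves only to keep our functions in $L_2$, and no constant depends on it. In this section $C$ depends only on $d,m,\rho$, while $C'$ may also depend on $\varepsilon$ and $q$.

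\subsection{An equation on the boundary}

\begin{lemma}\label{boundary}
Let $c\in\cM(Y)$ and $r\in L_2(\RR^{d-1})$, and define $b$ by
$\lambda^{m-j}\hat b=e^{-\lambda}\hat c+\hat r$. Then
\[
\|c\|_{\ell_2}+\|b\|_{m-j}\le C\big(\|b\|_{\ell_2(Y)}+\|r\|_0\big).
\]
\end{lemma}

\begin{proof}
Put $\sigma=m-j>d/2$. By Lemma~\ref{masses}, $b\in H^\sigma$ and $|b|_\sigma\le C\|c\|_{\ell_2}+\|r\|_0$. Lemma~\ref{zeros} then gives
\begin{equation}\label{b1}
\|b\|_\sigma\le C\big(\|b\|_{\ell_2(Y)}+\|c\|_{\ell_2}+\|r\|_0\big).
\end{equation}
For $0<\eta\le1$ let
\[
\Theta^2=\int\frac{e^{-\lambda}|\hat c|^2}{\lambda^\sigma+\eta}\,d\omega'.
\]
The last claim of Lemma~\ref{masses} shows that $\|c\|_{\ell_2}\le C\Theta$. Treating $|\omega'|\le1$ and $|\omega'|>1$ separately, we find
\[
\int\frac{|\hat c|^2}{(\lambda^\sigma+\eta)^2}\,d\omega'\le C\eta^{-1}\Theta^2+C\|c\|_{-\sigma}^2\le C\eta^{-1}\Theta^2.
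\]
Now pair the identity $\hat b=(\lambda^\sigma+\eta)^{-1}(e^{-\lambda}\hat c+\hat r+\eta\hat b)$ with $\hat c$. This gives
\[
\Theta^2\le|\br{c,b}|+C\eta^{-1/2}\Theta\|r+\eta b\|_0 .
\]
Since $|\br{c,b}|\le C\Theta\|b\|_{\ell_2(Y)}$, it follows that
\[
\|c\|_{\ell_2}\le C\big(\|b\|_{\ell_2(Y)}+\eta^{-1/2}\|r\|_0+\eta^{1/2}\|b\|_0\big).
\]
Insert (\ref{b1}), and fix $\eta$ so small that the term $\|c\|_{\ell_2}$ on the right is absorbed.
\end{proof}

\subsection{The a priori estimate}

\begin{proposition}\label{global}
There is $\varepsilon_0=\varepsilon_0(d,m,\rho)\in(0,1]$ such that the following holds for every flat $(\rho,\varepsilon_0,q)$-configuration. If $s\in H^m$ and $(\mu^2-\Delta)^ms\in\cM(X)$, then $s\in H^{m+1}$ and
\[
\|s\|_{m,\mu}+|s|_{m+1}+\|\nabla^2s\|_{L_2(\HH)}\le C'D,
\]
where $D=\|(\mu^2-\Delta)s\|_{\ell_2(\Xi)}+\|\partial_t^js\|_{\ell_2(Y)}$.
\end{proposition}

\begin{proof}
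We work with a small $\varepsilon$, to be fixed in Step 2. Write
\[
\alpha:=(\mu^2-\Delta)^ms=\alpha_0+c\otimes\delta_{t=1},\qquad \alpha_0\in\cM(\Xi),\quad c\in\cM(Y).
\]
Since $m-1>d/2$, we have $\alpha\in H^{1-m}$, and so $s\in H^{m+1}$. Put
\[
f=(\mu^2-\Delta)s,\qquad b=\partial_t^js(\cdot,0),\qquad M=\|f\|_{m-1,\mu}=\|s\|_{m+1,\mu}.
\]

\emph{Step 1: the ghost coefficients control $M$.} By Lemma~\ref{masses}, $\|\alpha\|_{\ell_2}\le C'\|\alpha\|_{1-m}\le C'M$. By Lemma~\ref{zeros} and (\ref{fill}),
\begin{equation}\label{f1}
\|f\|_{H^{m-1}(t<0)}+\|f\|_{\ell_2(Y^*)}\le C(M+D).
\end{equation}
Therefore $M^2=\br{\alpha,f}\le C'MD+C\|c\|_{\ell_2}(M+D)$, and hence
\begin{equation}\label{step1}
M\le C\|c\|_{\ell_2}+C'D.
\end{equation}

\emph{Step 2: the boundary data control the ghost coefficients.} Let $v=\Lambda_+^ms=\Lambda_-^{-m}\alpha\in H^1$. The part $\Lambda_-^{-m}\alpha_0$ is supported in $\HH$. For fixed $\omega'$, the operator $\Lambda_-^{-m}$ is convolution in $t$ with $(-t)_+^{m-1}e^{\lambda t}/\Gamma(m)$. Writing a tilde for the Fourier transform in $x'$, we get
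\begin{equation}\label{vformula}
\tilde v(\omega',t)=\frac{(1-t)_+^{m-1}e^{-\lambda(1-t)}}{\Gamma(m)}\,\hat c(\omega'),\qquad t\ge0.
\end{equation}
Let $Q$ be the multiplier with symbol
\[
Q(\lambda,\zeta)=\frac{(\lambda+\zeta)^m-2^m\lambda^{m-j}\zeta^j}{\lambda^2-\zeta^2},\qquad\zeta=i\tau,
\]
so that
\begin{equation}\label{Qid}
Q\,(\mu^2-\Delta)=\Lambda_+^m-2^m\lambda^{m-j}\partial_t^j.
\end{equation}
The numerator vanishes at $\zeta=\lambda$, so $Q$ is causal. The symbol is homogeneous of degree $m-2$ in $(\lambda,\zeta)$ and is bounded by $C\br\omega^{m-2}$. Apply (\ref{Qid}) to $s$ and take the trace on $t=0$. With $r=(Qf)(\cdot,0)$, we obtain
\begin{equation}\label{reduced}
2^m\lambda^{m-j}\hat b=\Gamma(m)^{-1}e^{-\lambda}\hat c-\hat r.
\end{equation}

We claim that
\begin{equation}\label{rsmall}
\|r\|_0\le C\varepsilon^{1/2}M+C'D.
\end{equation}
Split $f=f_1+f_2$ with $f_1=\chi(\varepsilon t)f$, where $\chi$ is a smooth cutoff that is $0$ on $(-\infty,-1]$ and $1$ on $[-1/2,\infty)$. Lemma~\ref{zeros}, dilated to the slab $-1/\varepsilon\le t\le0$, gives
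\[
\|f_1\|_{L_2(t<0)}\le C\varepsilon^{m-1}(M+C'D).
\]
By (\ref{f1}), $\|f_1\|_{H^{m-1}(t<0)}\le C(M+D)$. So (\ref{interp}) gives $\|f_1\|_{H^{m-2}(t<0)}\le C\varepsilon(M+C'D)$. Causality and (\ref{trace}) now yield
\[
\|(Qf_1)(\cdot,0)\|_0^2\le C\|f_1\|_{H^{m-2}(t<0)}\|f_1\|_{H^{m-1}(t<0)}\le C\varepsilon(M+C'D)^2.
\]
Next, $\tau\mapsto Q(1,i\tau)$ is a smooth symbol of order $m-2$, so its kernel is $O(|t|^{1-m})$ for $t\ne0$ \cite[Chapter VI, \S4]{St}. By homogeneity, the same bound holds for every $\lambda$. Since $f_2$ is supported in $t\le-1/(2\varepsilon)$, the Cauchy--Schwarz inequality gives
\[
\|(Qf_2)(\cdot,0)\|_0\le C\varepsilon^{m-3/2}\|f\|_{L_2(\HH)}\le C\varepsilon^{1/2}(M+D).
\]
This proves (\ref{rsmall}).

Applying Lemma~\ref{boundary} to (\ref{reduced}), we get $\|c\|_{\ell_2}+\|b\|_{m-j}\le C\varepsilon^{1/2}M+C'D$. We combine this with (\ref{step1}) and fix $\varepsilon=\varepsilon_0$ small in terms of $d,m,\rho$. Then
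\begin{equation}\label{step2}
M+\|c\|_{\ell_2}+\|b\|_{m-j}\le C'D.
\end{equation}

\emph{Step 3: the lower norms.} By (\ref{f1}) and (\ref{step2}), $f|_{t<0}$ has an extension $f^*$ with $\|f^*\|_{m-1}\le C'D$. Let $s^*=(\mu^2-\Delta)^{-1}f^*$ and $b^*=\partial_t^js^*(\cdot,0)$. For $\sigma\in\{2,m\}$, Cauchy--Schwarz in $\tau$ gives
\[
\|\lambda^{\sigma-j-1/2}\hat b^*\|_{L_2}\le C\|s^*\|_{\sigma,\mu}\le C'D.
\]
The difference $w=s-s^*$ satisfies $(\mu^2-\Delta)w=0$ for $t<0$. Hence $\tilde w=e^{\lambda t}\theta(\omega')$ there, with $\lambda^j\theta=\hat b-\hat b^*$. By (\ref{step2}), $\|\lambda^{\sigma-1/2}\theta\|_{L_2}\le C'D$ for both values of $\sigma$.

The case $\sigma=2$ bounds $\nabla^2w$, and so $\nabla^2s$, in $L_2(\HH)$. By (\ref{Qid}) and causality, the transform of $\Lambda_+^mw$ is $(2\lambda)^me^{\lambda t}\theta$ for $t<0$. Thus the case $\sigma=m$ gives $\|v\|_{L_2(\HH)}\le C'D$. Finally, (\ref{vformula}) gives $\|v\|_{L_2(t>0)}\le C\|c\|_{1/2-m}\le C'D$. Since $\|s\|_{m,\mu}=\|v\|_0$, the proof is complete.
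\end{proof}

\section{The local interpolants}\label{local}

We remain in the flat model. Our aim is to show that
\[
\cE(u)=\Big(\sum_{z\in Z}\sum_{|\gamma|\le2}|\partial^\gamma(u-I_zu)(z)|^2\Big)^{1/2}
\]
is small when $u$ is a global spline and $R$ is large. In this section $C$ may depend on $d,m,p,\rho,q,K$, but not on $R$. We write $\cP=(1-\Delta)^m$ and $\cP_0=(-\Delta)^m$. Away from the origin, the kernel of $\cP_0$ is a constant (possibly zero) times $|x|^{-d-2m}$.

\subsection{Locality up to the boundary}

In the next two lemmas the configuration is dilated by $\delta=1/R$, so that the inner radius of the stencils is one. Thus $X\subset\{t\le\delta\}$ has spacing of order $\delta$. Put
\[
J_zw=\big(\delta^{d/2-m+|\gamma|}\partial^\gamma w(z)\big)_{|\gamma|\le2},\qquad Jw=(J_zw)_{z\in Z}.
\]
Let $H^m_X=\{w\in H^m:w|_X=0\}$. For $f\in H^{-m}$, let $\cG f\in H^m_X$ be the Riesz representer of $f$ on $H^m_X$. By Lemma~\ref{masses}, it is characterized by $\cP\cG f-f\in\cM(X)$. Clearly $\|\cG f\|_m\le\|f\|_{-m}$.

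\begin{lemma}\label{small}
For $f\in H^{1-m}$ we have $\cG f\in H^{m+1}$ and $\|J\cG f\|_{\ell_2}\le C\delta^{1/4}\|f\|_{1-m}$.
\end{lemma}

\begin{proof}
Assume $\|f\|_{1-m}=1$ and take $\mu=1$. Put
\[
w=\cG f,\qquad \nu=\cP w-f,\qquad v=\Lambda_+^mw,\qquad F=\Lambda_-^{-m}f,
\]
and let $\one$ be the indicator of $\{t<\delta\}$. Then $\|F\|_1=1$, so $\|\one F\|_{1/4}\le C$. The function $v-F=\Lambda_-^{-m}\nu$ is supported in $\{t\le\delta\}$, and $\br{v-F,v}=\br{\nu,w}=0$. Hence, by (\ref{quot}),
\[
\|\one v\|_0^2=\br{\one F,v}=\br{\Lambda_-^{1/4}(\one F),\Lambda_+^{m-1/4}w}\le C\|w\|_{H^{m-1/4}(t<\delta)}.
\]
Every extension of $w|_{t<\delta}$ vanishes on $\Xi$. Lemma~\ref{zeros} and (\ref{quot}) therefore give
\[
\|w\|_{L_2(t<\delta)}\le C\delta^m\|w\|_{H^m(t<\delta)}=C\delta^m\|\one v\|_0.
\]
By (\ref{interp}), $\|w\|_{H^{m-1/4}(t<\delta)}\le C\delta^{1/4}\|\one v\|_0$. We conclude that $\|\one v\|_0\le C\delta^{1/4}$.

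Since $\Lambda_-^{-m}\nu=\one v-\one F$, it follows that
\begin{equation}\label{nu}
\big\|\min(1,\delta\br\omega)\br\omega^{-m}\hat\nu\big\|_{L_2}\le\|\one v\|_0+\delta^{1/4}\|\one F\|_{1/4}\le C\delta^{1/4}.
\end{equation}
This bounds the contribution of the frequencies $\delta\br\omega\le1$ to $\delta\|\nu\|_{1-m}$. The other frequencies contribute at most
\[
C\delta^m\|\br{\delta\omega}^{1-m}\hat\nu\|_{L_2}\le C\delta^m\|\br{\delta\omega}^{-m}\hat\nu\|_{L_2},
\]
by the dilated Lemma~\ref{masses}, and the right side is again bounded by (\ref{nu}). Thus
\[
\delta\|w\|_{m+1}=\delta\|f+\nu\|_{1-m}\le C\delta^{1/4}.
\]
Finally, the dilated Lemma~\ref{zeros}, with $\sigma=m+1$ and $i=2$, gives $\|Jw\|_{\ell_2}\le C\delta|w|_{m+1}$.
\end{proof}

Lemma~\ref{small} evaluates one function at all the points $z$. In $\cE(u)$, each $z$ comes with a different function. The next lemma allows for this.

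\begin{lemma}\label{HS}
Let $x_0\in\RR^d$ and $B=B(x_0,1/2)$. There are numbers $\eta_z$, for $z\in Z\cap B(x_0,1/4)$, with $\sum\eta_z^2\le C\delta^{1/2}$ and the following property. If $e\in H^m_X$ and $\cP_0e=\nu+g$ on $B$, where $\nu\in\cM(X)$ and $g\in L_2(B)$, then
\[
|J_ze|\le\eta_z\big(\|e\|_m+\|g\|_{L_2(B)}\big).
\]
\end{lemma}

\begin{proof}
Take translates $\psi_0,\dots,\psi_{d+1}\in C_c^\infty(B)$ of fixed cutoffs, with $\psi_0=1$ near $\overline B(x_0,1/4)$ and $\psi_{k+1}=1$ near the support of $\psi_k$. Put
\[
w_k=\psi_ke\in H^m_X,\qquad \cC_k=\cP\psi_k-\psi_k\cP_0,\qquad g_k=\psi_kg-\psi_k\cP_0\big((1-\psi_{k+1})e\big).
\]
Both $\|g_k\|_{L_2(B)}$ and $\|w_{d+1}\|_m$ are at most $C(\|e\|_m+\|g\|_{L_2(B)})$. Since $w_k=\psi_kw_{k+1}$, we have $\cP w_k=\psi_k\nu+g_k+\cC_kw_{k+1}$. That is,
\[
w_k=\cG(g_k+\cC_kw_{k+1}),\qquad 0\le k\le d.
\]
Iterating gives $w_0=\cG\,\mathcal T(g_0,\dots,g_d,w_{d+1})$, where
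\[
\mathcal T(g_0,\dots,g_d,w)=\sum_{k=0}^d(\cC_0\cG)\cdots(\cC_{k-1}\cG)g_k+\cC_0(\cG\cC_1)\cdots(\cG\cC_d)w.
\]
We claim that $\mathcal T:L_2(B)^{d+1}\times H^m\to H^{1-m}$ has Hilbert--Schmidt norm at most $C$.

The inclusion $L_2(B)\to H^{1-m}$ is Hilbert--Schmidt, because $\br\omega^{1-m}$ is square integrable. On the Fourier side, $\cC_k$ has kernel
\[
(2\pi)^{-d/2}\big(\br\omega^{2m}-|\tilde\omega|^{2m}\big)\hat\psi_k(\omega-\tilde\omega).
\]
By the mean value theorem and Peetre's inequality, the kernel of $\mathcal K=\cP^{-1/2}\cC_k\cP^{-1/2}$ is therefore $O(\br\omega^{-1}\br{\omega-\tilde\omega}^{-n})$ for every $n$. This has two consequences. First, $\cC_k:H^m\to H^{1-m}$ is bounded, which settles the terms containing the $g_k$. Second, the alternating product $\mathcal K\mathcal K^*\mathcal K\cdots$ with $d$ factors has kernel $O(\br\omega^{-d}\br{\omega-\tilde\omega}^{-n})$, which is square integrable. So $\mathcal K$ lies in the Schatten class $S_{2d}$. It follows that $\cG\cC_k$ has $S_{2d}$ norm at most $C$ on $H^m$. By H\"older's inequality for Schatten norms \cite[Chapter 2]{Sim}, a product of $d$ such operators is Hilbert--Schmidt. This proves the claim.

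Now $J_ze=J_zw_0$, so we may take $\eta_z=C\|J_z\cG\mathcal T\|_{HS}$. By Lemma~\ref{small},
\[
\sum_z\eta_z^2\le C\|J\cG\mathcal T\|_{HS}^2\le C\|J\cG\|_{H^{1-m}\to\ell_2}^2\|\mathcal T\|_{HS}^2\le C\delta^{1/2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{locality}
In the flat model, let the $S_z$ be $(R,K)$-stencils with $R$ sufficiently large. If $u\in H^m$ and $\cP_0u=\nu+g$, where $\nu\in\cM(X)$ and $g\in L_2$, then
\[
\cE(u)\le CR^{-1/4}\big(|u|_m+R^m\|g\|_0\big).
\]
\end{proposition}

\begin{proof}
After dilation by $\delta=1/R$, the assertion reads
\begin{equation}\label{scaled}
\sum_z|J_z(u-I_zu)|^2\le C\delta^{1/2}\big(|u|_m+\|g\|_0\big)^2.
\end{equation}
Cover $\HH$ by balls $B(x_0,1/4)$ whose centers form a fixed separated subset of $\HH$. For each center, let $\chi$ be a translate of a fixed cutoff equal to $1$ on $B(x_0,K+1)$. Let $P_0$ be the Taylor polynomial of $u_{\rm lo}$ of degree $p$ at $x_0$, and put $\bar u=\chi\,(u-P_0)$. On $B(x_0,1)$ we have $\cP_0\bar u=\nu+\bar g$, where
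\[
\bar g=g-\cP_0u_{\rm lo}-\cP_0\big((1-\chi)u_{\rm hi}\big)+\cP_0\big(\chi\,(u_{\rm lo}-P_0)\big).
\]
Let $\cN(x_0)=\|\bar u\|_m+\|\bar g\|_{L_2(B(x_0,1))}$. Then
\begin{equation}\label{sumN}
\sum_{x_0}\cN(x_0)^2\le C\big(|u|_m+\|g\|_0\big)^2.
\end{equation}
Indeed, $\|\cP_0u_{\rm lo}\|_0\le|u|_m$, and (\ref{localize}) controls $\chi u_{\rm hi}$. On $B(x_0,1)$, the third term of $\bar g$ is bounded by $C\br\c{}dot^{-d-2m}*|u_{\rm hi}|$. Finally, $\|\chi\,(u_{\rm lo}-P_0)\|_{2m}$ is bounded by local maxima of finitely many derivatives of $u_{\rm lo}$, all of order at least $p+1\ge m$. These are square summable by (\ref{localize}) and Sobolev embedding.

Fix $z\in Z\cap B(x_0,1/4)$ and write $\cN=\cN(x_0)$. We have
\[
X\cap B(x_0,3/4)\subset S_z\subset B(x_0,K+1),
\]
and $u-I_zu=\bar u-I_z\bar u$ on the larger ball. Write $I_z\bar u=\phi*\alpha+P$. By (\ref{energy}), $\||\omega|^{-m}\hat\alpha\|_{L_2}^2=\br{\alpha,\bar u}$. Hence
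\[
\|\alpha\|_{-m}\le\||\omega|^{-m}\hat\alpha\|_{L_2}\le|\bar u|_m\le\cN.
\]
Split $\phi=\phi_1+\phi_2$, where $\phi_1$ carries the frequencies $|\omega|>1$. Then $\phi_2$ is smooth, by the Paley--Wiener theorem. The function $w=\phi_1*\alpha$ satisfies
\[
\|w\|_m\le C\cN,\qquad \cP_0w=\alpha-\alpha_{\rm lo},\qquad \|\alpha_{\rm lo}\|_0\le C\cN.
\]
Since $\alpha$ is supported in $B(x_0,K+1)$, each derivative of $\phi_2*\alpha$ is $O(\cN)$ on that ball. Therefore $P=\bar u-w-\phi_2*\alpha$ is $O(\cN)$ on $S_z$. By (\ref{norming}), the derivatives of $P$ are $O(\cN)$ on the ball as well.

Take a translate $\psi\in C_c^\infty(B(x_0,3/4))$ of a fixed cutoff, with $\psi=1$ on $B(x_0,2/3)$. The function $e=\psi\,(\bar u-I_z\bar u)$ lies in $H^m_X$, and $\|e\|_m\le C\cN$. On $B(x_0,1/2)$,
\[
\cP_0e=(\nu-\alpha)+\bar g+\alpha_{\rm lo}-\cP_0\big((1-\psi)(\bar u-w)\big)-\cP_0\big(\psi\,(\phi_2*\alpha+P)\big),
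\]
and the last four terms are $O(\cN)$ in $L_2$ of this ball. Lemma~\ref{HS} gives $|J_z(u-I_zu)|\le C\eta_z\cN(x_0)$. Summing the squares over $z$, and then over $x_0$ by (\ref{sumN}), we obtain (\ref{scaled}).
\end{proof}

\subsection{Stability of the flat model}

For $s\in C^2(\RR^d)$ and $T\ge1$, let $\Sigma_T(s)^2=\sum_{z\in Z}\|\nabla^2s\|_{L_\infty(B(z,T))}^2$.

\begin{theorem}[Half-space]\label{flat}
There is $R^\flat=R^\flat(d,m,p,\rho,q,K)$ such that the following holds for every flat $(\rho,\varepsilon_0,q)$-configuration and all $(R,K)$-stencils with $R\ge R^\flat$. For each finitely supported $U$ on $X$,
\[
\inf\{\Sigma_T(s):s\in C^2(\RR^d),\ s|_X=U\}\le C_T\|\A U\|_{\ell_2}.
\]
\end{theorem}

\begin{proof}
Let $s$ be the interpolant of $U$ that minimizes $\|s\|_{m,\mu}$. By Lemma~\ref{masses}, $\alpha=(\mu^2-\Delta)^ms$ lies in $\cM(X)$. Define $u$ by $\hat u=\hat s$ for $|\omega|\le1$ and $\hat u=|\omega|^{-2m}\hat\alpha$ for $|\omega|>1$, and put $g=\cP_0u-\alpha$. Since
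\[
0\le(\mu^2+|\omega|^2)^m-|\omega|^{2m}\le m\mu^2(\mu^2+|\omega|^2)^{m-1}
\]
and $m>2$, we have
\[
|u|_m\le C\|s\|_{m,\mu},\qquad \|g\|_0+\|u-s\|_{m+1}\le C\mu^2\|s\|_{m,\mu}.
\]
Lemma~\ref{weights} and Sobolev embedding give $\cE(u-s)\le C_R\|u-s\|_{m+1}$. With Proposition~\ref{locality}, this yields
\[
\cE(s)\le\big(CR^{-1/4}+C_R\mu^2\big)\|s\|_{m,\mu}.
\]
The quantity $D$ of Proposition~\ref{global} satisfies
\[
D\le2\|\A U\|_{\ell_2}+\mu^2\|U\|_{\ell_2}+C\cE(s),
\]
and that proposition gives $\|s\|_{m,\mu}\le CD$. If $R$ is large and then $\mu$ is small, we can absorb $\cE(s)$ and obtain $D\le4\|\A U\|_{\ell_2}+2\mu^2\|U\|_{\ell_2}$.

Finally, apply Lemma~\ref{zeros}, with $\sigma=m-1$, to the second derivatives of $s$. By Proposition~\ref{global},
\[
\Sigma_T(s)\le C_T\big(\|\nabla^2s\|_{L_2(\HH)}+|s|_{m+1}\big)\le C_TD.
\]
Let $\mu\to0$.
\end{proof}

\section{Stability and convergence}\label{results}

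We return to the domain $\Omega$. Given $d,m,p,\rho$, and then $q$ and $K$, we put
\begin{equation}\label{thresholds}
\varepsilon=\tfrac12\varepsilon_0(d,m,2\rho),\qquad R_0=2R^\flat(d,m,p,2\rho,q/2,4K).
\end{equation}
We may assume that $R_0$ is large enough for \ref{ss_weights}. Fix $R\ge R_0$. From now on, constants may depend on these parameters, the problem and the charts. They do not depend on $h$, the configuration or the stencils.

For $v\in C^2(\M)$ and a function $U$ on $X$, define
\[
[v]_k=\Big(h^d\sum_{z\in Z}\|v\|_{C^k(\bb_z)}^2\Big)^{1/2},\qquad
\|U\|_*=\inf\{[v]_2:v\in C^2(\M),\ v|_X=U\}.
\]
The second quantity is our discrete $H^2$ norm, and we write $\|v\|_*$ for $\|v|_X\|_*$. The balls $\bb_z$ cover $\overline\Omega\cup X$ with bounded overlap, and each meets $\Omega$ in a set of volume comparable to $h^d$. The mean value theorem on each ball gives
\begin{equation}\label{norms}
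\begin{gathered}
\|v\|_{H^2(\Omega)}+\|v|_X\|_h\le C[v]_2,\qquad [v]_1\le C\big(\|v\|_{H^1(\Omega)}+h[v]_2\big),\\
\|v\|_{L_2(\Omega)}\le C\big(\|v|_X\|_h+h[v]_1\big).
\end{gathered}
\end{equation}

\subsection{Freezing the geometry}

Let $\A_0$ be the matrix obtained by setting $\beta=0$; for the Dirichlet problem, $\A_0=\A$. Call $\psi\in C_c^\infty(\M)$ \emph{compatible} if $j=0$, or if $j=1$ and $\partial_\nn\psi=\beta\psi$ on $\partial\Omega$.

\begin{lemma}\label{commute}
If $\psi$ is compatible, then $\|\A_0(\psi v)-\psi\A v\|_h\le C_\psi[v]_1$.
\end{lemma}

\begin{proof}
Fix $z$. On $S_z$ we have
\[
\psi v=\psi(z)v+v(z)(\psi-\psi(z))+O(h^2\|v\|_{C^1(\bb_z)}).
\]
As the weights are $O(h^{-2})$, the last term contributes $O(\|v\|_{C^1(\bb_z)})$ to row $z$. By (\ref{consistent}), $\A_0(\psi-\psi(z))(z)=O(1)$ in interior rows and Dirichlet rows, which settles those cases. In a boundary row with $j=1$, this quantity is $h^{-1}\beta(z)\psi(z)+O(1)$, while
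\[
(\A-\A_0)v(z)=h^{-1}\beta(z)(I_zv)(z)=h^{-1}\beta(z)v(z)+O(\|v\|_{C^1(\bb_z)}).
\]
So the terms of order $h^{-1}$ cancel.
\end{proof}

\begin{lemma}\label{garding}
For small $h$ and all $v\in C^2(\M)$, we have $\|v\|_*\le C(\|\A v\|_h+[v]_1)$.
\end{lemma}

\begin{proof}
Dividing the interior rows by $a(z)$, we may assume $a=1$. We first show that each $x_0\in\overline\Omega$ has a neighborhood such that
\begin{equation}\label{localest}
\|v\|_*\le C\big(\|\A_0v\|_h+[v]_1\big)
\end{equation}
for all $v$ supported in it and all small $h$.

Choose coordinates near $x_0$ that are isometric at $x_0$. If $x_0\in\partial\Omega$, use boundary normal coordinates. Then $\overline\Omega$ corresponds to $\HH$, we have $\partial_\nn=\partial_t$, and the ghost node of $(y',0)$ is $(y',h)$. If $x_0\in\Omega$, place $x_0$ in the interior of $\HH$. Let $B_r$ be the coordinate ball of radius $r$ about $x_0$. For small $r$, distances on $B_{3r}$ are distorted by a factor of at most $2$.

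Keep the points of $\Xi$ and $Y$ that lie in $B_{3r}$. Complete them to a flat $(2\rho,2\varepsilon,q/2)$-configuration with spacing $h$, by successively adding points where one of the density conditions fails. For small $h$, no point is added in $B_{2r}$. Let the rows in $B_r$ keep their stencils, and give every other row the nodes within distance $Rh/2$. These are flat $(R/2,4K)$-stencils. Let $\A^\flat$ be the resulting flat matrix.

Let $v$ be supported in $B_{r/2}$. We may assume $[v]_1>0$. By (\ref{thresholds}) and the dilated Theorem~\ref{flat}, there is $s\in C^2(\RR^d)$ that agrees with $v$ at the flat nodes and satisfies
\begin{equation}\label{useflat}
\Sigma:=\Big(h^d\sum_z\sigma_z^2\Big)^{1/2}\le C_0\|\A^\flat v\|_h+[v]_1,\qquad \sigma_z=\|\nabla^2s\|_{L_\infty(B(z,8KRh))}.
\end{equation}
Here $C_0$ does not depend on $r$.

The rows of $\A^\flat v$ outside $B_r$ vanish, so consider a row $z\in B_r$. The rescaled stencils used by $\A^\flat$ and by $\A_0$ both lie in $\mathcal S$. After an orthogonal transformation, corresponding points differ by $O(r+h)$, and so do the coefficients of the rescaled differential operators at $z$. By Lemma~\ref{weights}, corresponding entries of the two rows differ by $o(1)h^{-2}$ as $r+h\to0$, uniformly.

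Let $P$ be the linear Taylor polynomial of $s$ at $z$. On $S_z$ we have $|v-P|\le Ch^2\sigma_z$. Therefore
\[
|(\A^\flat-\A_0)(v-P)(z)|\le\vartheta\sigma_z,
\]
where $\vartheta\to0$ as $r+h\to0$. Also, $|P-v(z)|\le C(h\|v\|_{C^1(\bb_z)}+h^2\sigma_z)$ on $S_z$. Since the stencil is norming,
\begin{equation}\label{Pbound}
|P(z)|+|\nabla P|\le C\big(\|v\|_{C^1(\bb_z)}+h\sigma_z\big).
\end{equation}
The value $\A^\flat P(z)$ is $0$ in an interior row and $h^{j-2}\partial_t^jP(z)$ in a boundary row. By (\ref{consistent}) with $k=2$, $\A_0P(z)$ differs from this value by at most a constant times (\ref{Pbound}). Inserting these bounds in (\ref{useflat}), we get
\[
\Sigma\le C_0\|\A_0v\|_h+(C_0\vartheta+Ch)\Sigma+C[v]_1.
\]
Fix $r$, and then a bound on $h$, so that the middle term is absorbed. Take $\chi\in C_c^\infty(B_{3r/4})$ with $\chi=1$ on $B_{r/2}$. Then $\chi s=v$ on $X$, and (\ref{Pbound}) gives $[\chi s]_2\le C(\Sigma+[v]_1)$. This proves (\ref{localest}).

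Now choose finitely many compatible functions $\psi_i\ge0$, each supported in one of these neighborhoods, whose sum is positive on $\overline\Omega$. Near the boundary, when $j=1$, take functions of the form $\chi_1(x')\chi_2(t)e^{\beta(x')t}$ with $\chi_2=1$ near $0$. For small $h$ and any $v$, we have $\|v\|_*\le C\sum_i\|\psi_iv\|_*$. Apply (\ref{localest}) to each $\psi_iv$, and then Lemma~\ref{commute}.
\end{proof}

\subsection{The main theorem}

\begin{theorem}[Stability]\label{main}
Let $d\ge2$, $m>d/2+1$, $p\ge m-1$ and $\rho\ge1$. There is $\varepsilon=\varepsilon(d,m,\rho)>0$, and for $0<q\le\varepsilon$ and $K\ge1$ there is $R_0=R_0(d,m,p,\rho,q,K)$, such that the following holds.

Let $R\ge R_0$, let the problem satisfy Assumption~\ref{assume}, and fix charts as in \ref{ss_problem}. There are $h_0>0$ and $C$ such that, for every $(\rho,\varepsilon,q)$-configuration with spacing $h\le h_0$ and all $(R,K)$-stencils, the matrix $\A$ is invertible and
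\[
\|U\|_h+\|U\|_*\le C\|\A U\|_h\qquad\text{for all }U\in\RR^X.
\]
\end{theorem}

\begin{proof}
Take $\varepsilon$ and $R_0$ from (\ref{thresholds}). The matrix is square, and $\|U\|_h\le C\|U\|_*$ by (\ref{norms}). So it suffices to bound $\|U\|_*$. If no such bound holds, there are configurations with $h=h_n\to0$ and functions $v_n\in C^2(\M)$ such that
\[
\|v_n\|_*=1,\qquad [v_n]_2\le2,\qquad \|\A v_n\|_h\to0.
\]
After passing to a subsequence, $v_n\to u$ weakly in $H^2(\Omega)$ and strongly in $H^1(\Omega)$. Lemma~\ref{garding} and (\ref{norms}) give $1\le C\|u\|_{H^1(\Omega)}$, so $u\ne0$. We show that $\cB u=0$ and $\cL u=0$, which contradicts Assumption~\ref{assume}.

Let $y\in Y$. By (\ref{consistent}) with $k=2$ and the mean value theorem,
\[
|\cB v_n|\le Ch\big(|\A v_n(y)|+\|v_n\|_{C^2(\bb_y)}\big)\qquad\text{on }\partial\Omega\cap\bb_y.
\]
These sets cover $\partial\Omega$, and each has area $O(h^{d-1})$. Hence $\|\cB v_n\|_{L_2(\partial\Omega)}^2\le Ch$, and so $\cB u=0$.

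The interior equation needs more care, because the weights may oscillate from row to row and $\nabla^2v_n$ converges only weakly. Take $\varphi,\psi\in C_c^\infty(\Omega)$ and $w\in C^\infty(\M)$, and put
\[
v_n'=\varphi+\psi\,(v_n-w).
\]
For large $n$, the boundary rows of $\A v_n'$ vanish. By Lemma~\ref{commute}, $\A v_n'$ differs from $\A\varphi-\psi\A w+\psi\A v_n$ by at most $C_\psi[v_n-w]_1$ in the norm $\|\cdot\|_h$. Since $\Xi$ is $qh$-separated, $\limsup\|G|_\Xi\|_h\le C\|G\|_{L_2(\Omega)}$ for every $G\in C_c(\Omega)$. So (\ref{consistent}) with $k=3$ and (\ref{norms}) give
\[
\limsup\big(\|\A v_n'\|_h+[v_n']_1\big)\le C\big(\|\cL\varphi-\psi\cL w\|_{L_2}+\|\varphi\|_{H^1}\big)+C_\psi\|u-w\|_{H^1},
\]
with norms taken on $\Omega$.

Choose $v_n''$ equal to $v_n'$ on $X$, with $[v_n'']_2\le\|v_n'\|_*+1/n$. By (\ref{norms}), $v_n''-v_n'\to0$ in $L_2(\Omega)$. Weak lower semicontinuity then gives
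\[
\|\varphi+\psi\,(u-w)\|_{H^2}\le C\liminf\|v_n'\|_*.
\]
Apply Lemma~\ref{garding} to $v_n'$, and then let $w\to u$ in $H^2(\Omega)$. We obtain
\[
\|\varphi\|_{H^2}\le C\big(\|\cL\varphi-\psi\cL u\|_{L_2}+\|\varphi\|_{H^1}\big),
\]
where $C$ is independent of $\varphi$ and $\psi$.

Let $\Omega_1=\{\cL u\ne0\}$. The functions $\psi\cL u$ are dense in $L_2(\Omega_1)$, since any $G$ orthogonal to all of them satisfies $G\,\cL u=0$ almost everywhere. Hence
\[
\|\varphi\|_{H^2}\le C\big(\|\cL\varphi\|_{L_2(\Omega\setminus\Omega_1)}+\|\varphi\|_{H^1}\big),\qquad\varphi\in C_c^\infty(\Omega).
\]
Suppose $\Omega_1$ has positive measure. Take for $\varphi$ a bump of radius $r$ and height $r^{2-d/2}$, centered at a density point of $\Omega_1$. As $r\to0$, the left side stays bounded below while the right side tends to zero. This is impossible, so $\cL u=0$.
\end{proof}

\subsection{Implications for boundary value problems}

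\begin{corollary}[Convergence]\label{conv}
Under the hypotheses of Theorem~\ref{main}, let $u\in C^{p+1}(\overline\Omega)$ solve (\ref{bvp}), and let $U$ be the RBF-FD solution. Then
\[
\|(u-U)|_\Xi\|_h\le Ch^{p-1}\|u\|_{C^{p+1}(\overline\Omega)}.
\]
The same bound holds for $\|u-v\|_{H^2(\Omega)}$, for some $v\in C^2(\M)$ that interpolates $U$. If $d\le3$, it also holds for $\max_\Xi|u-U|$.
\end{corollary}

\begin{proof}
Extend $u$ to $\M$ with comparable $C^{p+1}$ norm. By (\ref{consistent}) with $k=p+1$, we have $\|\A(u|_X-U)\|_h\le Ch^{p-1}\|u\|_{C^{p+1}}$. Theorem~\ref{main} gives the same bound for $\|u|_X-U\|_*$. Now use (\ref{norms}) and, for $d\le3$, the embedding $H^2(\Omega)\subset C(\overline\Omega)$.
\end{proof}

\begin{corollary}[Sparsity and conditioning]
Let $d,m,p,\rho,\varepsilon,q$ be as in Theorem~\ref{main}. There is $n_0=n_0(d,m,p,\rho,q)$ such that, for each fixed $n\ge n_0$, Theorem~\ref{main} and Corollary~\ref{conv} hold for stencils consisting of the $n$ nearest nodes. The matrix then has at most $nN$ nonzero entries, where $N=\#X$, and its $\ell_2$ condition number is $O(h^{-2})$.
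\end{corollary}

\begin{proof}
The first claim follows from the comment after Definition~\ref{nodes}. Lemma~\ref{weights} gives $\|\A\|\le Ch^{-2}$, and Theorem~\ref{main} gives $\|\A^{-1}\|\le C$.
\end{proof}

\begin{remark}\label{swap}
Some hypothesis beyond quasi-uniformity of $X$ is needed, however large the stencils are. The reason is Mairhuber's argument \cite{Mai}. Choose two neighboring ghost nodes, and choose stencils that each contain both of them or neither. Move the two nodes outside $\overline\Omega$, along paths of length $O(h)$, until they have exchanged places. Since $d\ge2$, this can be done while keeping all mutual distances at least a fixed multiple of $h$. The matrix changes continuously and ends with two columns exchanged, so its determinant vanishes along the way. This shows that a rule for placing the ghost nodes is necessary. We do not know whether the refinement condition in Definition~\ref{nodes} can be dropped when they lie on the normals.
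\end{remark}

\appendix
\section{A Zeros Lemma for Slabs and Half-spaces}

\begin{proof}[Proof of Lemma~\ref{zeros}]
Let $k=\lceil\sigma\rceil$ and $W=8k^2$. We may assume $T\ge W$. Let $P_x$ be the Taylor polynomial of $u_{\rm lo}$ of degree $k$ at $x$. By Taylor's formula,
\[
e(x):=\|u-P_x\|_{C^i(B(x,T))}\le\|u_{\rm hi}\|_{C^i(B(x,T))}+C\|\nabla^{k+1}u_{\rm lo}\|_{C^0(B(x,T))}.
\]
Sobolev embedding and (\ref{localize}) therefore give $\|e\|_{L_2(\RR^n)}\le C|u|_\sigma$.

For $x\in G$, the closure of $G\cap B(x,W)$ contains a closed ball $B_x$ of radius $W/2=4k^2$, and $E$ is $1$-dense in $B_x$. By (\ref{norming}) and the equivalence of norms on $\Pi_k$,
\[
\|P_x\|_{C^i(B(x,T))}\le C\min\big(\|P_x\|_{\ell_\infty(E\cap B_x)},\|P_x\|_{L_2(B_x)}\big).
\]
Replacing $P_x$ by $u$ on both sides costs at most $Ce(x)$. Thus
\[
\|u\|_{C^i(B(x,T))}\le C\min\big(\|u\|_{\ell_2(E\cap\overline B(x,W))},\|u\|_{L_2(G\cap B(x,W))}\big)+Ce(x).
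\]
Squaring and integrating over $x\in G$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} D.~N. Arnold and W.~L. Wendland, \emph{On the asymptotic convergence of collocation methods}, Math. Comp., 41 (1983), pp.~349--381.

\bibitem{Bab} I.~Babu\v{s}ka, \emph{The finite element method with Lagrangian multipliers}, Numer. Math., 20 (1973), pp.~179--192.

\bibitem{BFFB} V.~Bayona, N.~Flyer, B.~Fornberg, and G.~A. Barnett, \emph{On the role of polynomials in RBF-FD approximations: II. Numerical solution of elliptic PDEs}, J. Comput. Phys., 332 (2017), pp.~257--273.

\bibitem{BH} M.~Bebendorf and W.~Hackbusch, \emph{Existence of $\mathcal H$-matrix approximants to the inverse FE-matrix of elliptic operators with $L^\infty$-coefficients}, Numer. Math., 95 (2003), pp.~1--28.

\bibitem{Cat} A.~Cattaneo, M.~K. Ballard, R.~M. Kirby, G.~B. Wright, and V.~Shankar, \emph{KernelPack-JAX: a meshless differentiable GPU framework for node generation and forward and inverse PDE problems}, arXiv:2610.25484.

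\bibitem{CJLY} P.~Chen, S.~W. Jiang, R.~Li, and Q.~Yan, \emph{RBF-generated finite difference method coupled with quadratic programming for solving PDEs on surfaces with derivative boundary conditions}, arXiv:2603.28035.

\bibitem{CLS} K.~C. Cheung, L.~Ling, and R.~Schaback, \emph{$H^2$-convergence of least-squares kernel collocation methods}, SIAM J. Numer. Anal., 56 (2018), pp.~614--633.

\bibitem{Dav} O.~Davydov, \emph{Error bounds for a least squares meshless finite difference method on closed manifolds}, arXiv:1910.03359.

\bibitem{DSV} F.~Dell'Accio, A.~Sommariva, and M.~Vianello, \emph{Unisolvence of random Kansa collocation by thin-plate splines for the Poisson equation}, arXiv:2403.06646.

\bibitem{DKL} L.~Demkowicz, A.~Karafiat, and T.~Liszka, \emph{On some convergence results for FDM with irregular mesh}, Comput. Methods Appl. Mech. Engrg., 42 (1984), pp.~343--355.

\bibitem{EHNRW} W.~Erb, T.~Hangelbroek, F.~J. Narcowich, C.~Rieger, and J.~D. Ward, \emph{Highly localized RBF Lagrange functions for finite difference methods on spheres}, BIT, 64 (2024).

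\bibitem{Esk} G.~I. Eskin, \emph{Boundary Value Problems for Elliptic Pseudodifferential Equations}, Amer. Math. Soc., 1981.

\bibitem{FFK} A.~I. Fedoseyev, M.~J. Friedman, and E.~J. Kansa, \emph{Improved multiquadric method for elliptic partial differential equations via PDE collocation on the boundary}, Comput. Math. Appl., 43 (2002), pp.~439--455.

\bibitem{FF} B.~Fornberg and N.~Flyer, \emph{A Primer on Radial Basis Functions with Applications to the Geosciences}, SIAM, 2015.

\bibitem{HNW} T.~Hangelbroek, F.~J. Narcowich, and J.~D. Ward, \emph{Polyharmonic and related kernels on manifolds: interpolation and approximation}, Found. Comput. Math., 12 (2012), pp.~625--670; arXiv:1012.4852.

\bibitem{HS} Y.~C. Hon and R.~Schaback, \emph{On unsymmetric collocation by radial basis functions}, Appl. Math. Comput., 119 (2001), pp.~177--186.

\bibitem{LM} J.-L. Lions and E.~Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications, Vol.~I}, Springer, 1972.

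\bibitem{Mai} J.~C. Mairhuber, \emph{On Haar's theorem concerning Chebychev approximation problems having unique solutions}, Proc. Amer. Math. Soc., 7 (1956), pp.~609--615.

\bibitem{Mat} O.~V. Matveev, \emph{Spline interpolation of functions of several variables and bases in Sobolev spaces}, Trudy Mat. Inst. Steklov., 198 (1992), pp.~125--152.

\bibitem{NWW} F.~J. Narcowich, J.~D. Ward, and H.~Wendland, \emph{Sobolev bounds on functions with scattered zeros, with applications to radial basis function surface fitting}, Math. Comp., 74 (2005), pp.~743--763.

\bibitem{Sch} R.~Schaback, \emph{Convergence of unsymmetric kernel-based meshless collocation methods}, SIAM J. Numer. Anal., 45 (2007), pp.~333--351.

\bibitem{Sei} B.~Seibold, \emph{Minimal positive stencils in meshfree finite difference methods for the Poisson equation}, Comput. Methods Appl. Mech. Engrg., 198 (2008), pp.~592--601.

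\bibitem{Sim} B.~Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., Amer. Math. Soc., 2005.

\bibitem{St} E.~M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.

\bibitem{TW} V.~Thom\'ee and B.~Westergren, \emph{Elliptic difference equations and interior regularity}, Numer. Math., 11 (1968), pp.~196--210.

\bibitem{TLH} I.~Tominec, E.~Larsson, and A.~Heryudono, \emph{A least squares radial basis function finite difference method with improved stability properties}, SIAM J. Sci. Comput., 43 (2021), pp.~A1441--A1471.

\bibitem{Wen} H.~Wendland, \emph{Scattered Data Approximation}, Cambridge University Press, 2005.

\bibitem{WJS} G.~B. Wright, A.~Jones, and V.~Shankar, \emph{MGM: a meshfree geometric multilevel method for systems arising from elliptic equations on point cloud surfaces}, SIAM J. Sci. Comput., 45 (2023), pp.~A312--A337.

\end{thebibliography}

\end{document}
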